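\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Positive area of non-renormalizable cubic Julia sets]
{A direct proof of positive area for non-renormalizable cubic Julia sets}
\author{Claude}
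\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiao and Qu proved that some polynomial $e^{2\pi i\theta}z(z+1)^2$ is non-renormalizable, has a Cremer point, and has a Julia set with positive area. We give a simpler proof. It uses neither the Inou--Shishikura class, nor the estimates of Buff and Ch\'eritat, nor McMullen's density theorem. The renormalization bounds come from classical parabolic implosion, by comparing each level with the exact horn map of a parabolic cubic. The loss of area is then bounded by a covering argument.
\end{abstract}
\maketitle

\section{Introduction and main results}

The question whether a polynomial Julia set can have positive area goes back to Fatou. Buff and Ch\'eritat \cite{BC}, completing a program of Douady, answered it with quadratic examples, some of which have a Cremer point. Further quadratic examples are due to Avila and Lyubich \cite{AL} and to Dudko and Lyubich \cite{DL1}. Polynomial-like mappings carry these examples to higher degrees, but the polynomials obtained in this way are renormalizable. Here a polynomial $f$ of degree at least $3$ is \emph{renormalizable} if some iterate has a quadratic-like restriction $f^p:U\to V$ with connected Julia set.

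Qiao and Qu \cite{QQ1} found a non-renormalizable example in the family
\[f_\theta(z)=e^{2\pi i\theta}z(z+1)^2.\]
We write $K_\theta$ for the filled Julia set of $f_\theta$, and $\Delta_\theta$ for its Siegel disk at $0$ when there is one. The easy part of their result is the following.

\begin{proposition}\label{P}
If $0$ is a Cremer point of $f_\theta$, then $f_\theta$ is non-renormalizable.
\end{proposition}

Our aim is a new proof of their main theorem.

\begin{theorem}[Qiao and Qu]\label{T1}
For some $\theta\in\mathbb{R}/\Z$, the polynomial $f_\theta$ is non-renormalizable, $0$ is a Cremer point of $f_\theta$, and the Julia set of $f_\theta$ has positive area.
\end{theorem}

The proof in \cite{QQ1} starts from the Buff--Ch\'eritat estimate for perturbed quadratic Siegel disks. It transfers this estimate to the class of Inou and Shishikura \cite{IS}, using Teichm\"uller contraction and quasiconformal area distortion. It then adapts to cubics the remaining parts of \cite{BC} and McMullen's density theorem \cite{McM}. Later work on positive area at neutral points also rests on substantial renormalization theories: \cite{ZX} follows \cite{IS} and \cite{BC} in high degree, and \cite{QQ2} treats quadratics by the pseudo-Siegel bounds of \cite{DL2}.

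As in Douady's program, we destroy the Siegel disk by perturbations that lose little area. We use continued fractions with minus signs,
\[\langle a_1,a_2,\dots\rangle=\cfrac{1}{a_1-\cfrac{1}{a_2-\cdots}}\,.\]
For $N\ge3$, let $\mathcal S_N$ be the set of such numbers with all $a_j\ge N$, and $a_j=N$ for all large $j$. They are quadratic irrationals, hence of bounded type.

\begin{theorem}\label{T2}
There is an integer $N\geq3$ with the following property. Let $\alpha=\langle a_1,a_2,\dots\rangle\in\mathcal S_N$, let $A_n\ge N$ be arbitrary integers, and set
\[\alpha_n=\langle a_1,\dots,a_n,A_n,N,N,\dots\rangle.\]
Then $\area(K_{\alpha_n})\to\area(K_\alpha)$ as $n\to+\infty$.
\end{theorem}

Two observations shorten the proof. The first is that no class invariant under near-parabolic renormalization is needed. Each renormalization of $f_\theta$ lies in a holomorphic family whose center comes from a parabolic cubic. The horn map of that cubic belongs \emph{exactly} to Shishikura's classical compact class. So the error made at one level is not passed on to the next (Section \ref{S3}).

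The second observation concerns an orbit that escapes from $\Delta_\alpha$. It crosses many scales, and at each one it passes near a trap leading into $\Delta_{\alpha_n}$. Different traps catch \emph{disjoint} sets of points, and each of these sets has area at least a fixed multiple of the area lost. So the area lost is small (Section \ref{S5}).

\begin{remark}
{\rm Several ideas are borrowed. The general plan, and the statements of Lemmas \ref{L51} and \ref{L52}, follow \cite{BC}; the sharp density $1/2$ found there is not needed here. Repeated trapping near a Siegel disk appears in \cite{BC} and \cite{AL}. Lemma \ref{L31} is a weak form of the contraction step in \cite{Ch}, estimate \eqref{rot} is of the kind proved by Jellouli \cite{Je}, and Appendix B follows McMullen \cite{McM}. The counting of zeros in Section \ref{S4} is from \cite{QQ1}. All these steps are proved below. What we quote is Theorems A, B and C of the next section, the theorems of Siegel, Sullivan and Ma\~n\'e, and textbook material \cite{Mi}.}
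\end{remark}

\section{Horn maps and Siegel disks}

Write $e(Z)=e^{2\pi iZ}$, let $\D(z,r)$ be the round disk, and put $\dens_U(X)=\area(U\cap X)/\area(U)$. We conjugate $f_\theta$ by $z\mapsto-\frac4{27}e(\theta)z$, which changes all areas by the same factor. From now on,
\[f_\theta(z)=P(e(\theta)z),\qquad P(z)=z(1-4z/27)^2.\]
The \emph{free} critical point $c_\theta=\frac94e(-\theta)$ has critical value $1$. The other critical point is mapped to $0$. For real $\theta$, an orbit that leaves $\D(0,14)$ never returns and tends to $\infty$.

Let $F(z)=z+O(z^2)$ be holomorphic and not the identity. Fix a point $v$ whose orbit tends to $0$ without hitting it. Let $\Phi_F$ be the extended attracting Fatou coordinate with $\Phi_F(v)=0$. Let $\Psi_F$ be the extended repelling parametrization, $\Psi_F(Z+1)=F(\Psi_F(Z))$, for which
\[E_F(Z):=\Phi_F(\Psi_F(Z))=Z+o(1)\qquad(\im Z\to+\infty).\]
The \emph{horn map} $\E_F(z)=z+O(z^2)$ is defined by $\E_F\circ e=e\circ E_F$. We restrict it to the component of its domain containing $0$. It depends only on the tail of the orbit of $v$. Unless stated otherwise, $v=1$.

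A component $B$ of the immediate basin is \emph{quadratic} if it is simply connected and $F:B\to B$ is proper of degree $2$. For the next theorem see \cite[\S5 and \S7]{Sh1}, \cite{LY} and \cite[\S1.5]{Ch}.

\begin{theorema}[Shishikura; Lanford and Yampolsky]
There is a holomorphic map $H:\D\to\C$ with $H(0)=0$ and $H'(0)\ne0$ such that $H:\D\setminus\{0\}\to\C^*$ is a branched covering, its only critical value is $1$, its critical points are simple, and the class
\[\cH=\{H\circ\varphi^{-1}:\ \varphi:\D\to\C\text{ univalent},\ \varphi(0)=0,\ \varphi'(0)=H'(0)\}\]
has the following properties.
\begin{enumerate}
\item If $B$ is quadratic and $v$ is the critical value of $F:B\to B$, then $\E_F\in\cH$.
\item Every $h\in\cH$ has $h''(0)\neq0$ and a quadratic immediate basin, with critical value $1$.
\end{enumerate}
\end{theorema}

By Koebe's theorem, $\cH$ is compact for the convergence of the maps $\varphi$. This convergence is equivalent to that of the maps $h$ near $0$.

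The next theorem is classical parabolic implosion, in our normalization; see \cite[\S4 and Appendix]{Sh1} and \cite{Sh2}. It concerns an unspecified small neighborhood of a single parabolic map.

\begin{theoremb}[Douady, Lavaurs and Shishikura]
Let $g_*(z)=z+bz^2+\cdots$, $b\ne0$, be holomorphic on a domain $V$, and let the orbit of $1$ tend to $0$ without hitting it. Let $Y\ni0$ be a domain compactly contained in the domain of $\E_{g_*}$. Take $R$ large, and then an integer $m$ large. Let $g$ be sufficiently close to $g_*$ in the compact-open topology, with $g(0)=0$ and $g'(0)=e(\sigma)$, where $\sigma$ is small and either $\sigma=0$ or $|\arg\sigma|<\pi/4$. Then $g$ has a horn map $\E_g(z)=z+O(z^2)$ on $Y$, with lift $E_g(Z)=Z+o(1)$, and the following hold.
\begin{enumerate}
\item The germ of $\E_g$ is independent of the choices. The map $\E_g$ depends continuously on $g$, and holomorphically where $\sigma\ne0$. For $\sigma=0$ it is the restriction to $Y$ of the horn map of $g|_V$.
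\item Let $\sigma>0$, let $\zeta$ be the second fixed point of $g$ near $0$, and put $t(w)=\zeta/(1-e(-\sigma w))$. On
\[Q=\{w:|\arg(w-R)|<2\pi/3,\ |\arg(1/\sigma-R-w)|<2\pi/3\}\]
the map $g$ lifts under $t$ to a near-translation $\tilde g$, and there is a univalent $L$ with $L\circ\tilde g=L+1$. The map $\psi_g=t\circ L^{-1}$ is univalent on the strip
\[\Sigma_\sigma=\{0<\re Z<1/(2\sigma)\},\]
takes values in $V\setminus\{0\}$, and depends continuously on $g$. It satisfies $\psi_g(Z+1)=g(\psi_g(Z))$ and is normalized by $\psi_g(1)=g^m(1)$.
\item Let $\sigma>0$, $Z\in\Sigma_\sigma$, $e(Z-1/\sigma)\in Y$ and $j\in\Z$. If $Z'=E_g(Z+j-1/\sigma)$ lies in $\Sigma_\sigma$, then $j\ge1$ and $g^j(\psi_g(Z))=\psi_g(Z')$.
\end{enumerate}
The orbit segments in {\rm(2)} and {\rm(3)} lie in $V$.
\end{theoremb}

The following routine estimates are proved in Appendix A.

\begin{lemma}\label{L21}
In Theorem B, let $\sigma>0$ and let $\chi$ be a branch of $\frac1{2\pi i}\log\psi_g$ on $\Sigma_\sigma$. With a constant $C$ independent of $g$:
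\begin{enumerate}
\item the oscillation of $\re\chi$ is at most $C$;
\item $|\psi_g(Z)|\le C/\im Z$ for $\im Z>0$, and $\chi'(Z)\to\sigma$ as $\im Z\to+\infty$;
\item $|\chi'(Z)|\ge\max(\sigma,1/|Z|)/C$ for $\im Z\ge1$.
\end{enumerate}
Moreover, $\psi_g$ is bounded away from $0$ on bounded sets, uniformly in $g$.
\end{lemma}

Finally we quote \cite{Za}; see \cite{Zh} for all rational maps.

\begin{theoremc}[Zakeri]
If $\alpha$ is of bounded type, then $\Delta_\alpha$ is a quasidisk and its boundary contains a critical point.
\end{theoremc}

That critical point must be $c_\alpha$. Hence $f_\alpha$ is conjugate to a rotation on $\overline{\Delta_\alpha}$, every tail of the orbit of $1$ is dense in $\partial\Delta_\alpha$, and the postcritical set is $\partial\Delta_\alpha\cup\{0\}$.

\section{Renormalization of the cubic family}\label{S3}

Let $\cH^+$ consist of $\cH$ and one more map, the restriction of $P$ to $\D(0,14)$. For $h\in\cH^+$, let $U_h$ be the domain of $h$. Let $U_h(r)$ be the hyperbolic disk of radius $r$ about $0$ in $U_h$ (curvature $-1$). By Theorems A and B, $h\mapsto\E_h$ is a continuous map from $\cH^+$ to $\cH$.

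The first lemma says that a large part of $\E_h$ is produced by a smaller part of $h$.

\begin{lemma}\label{L31}
For large $\rho$ and every $h\in\cH^+$, the disk $U_h(\rho-2)$ contains a critical point of $h$, the orbit of $1$, and the set $\Psi_h\big(e^{-1}(U_{\E_h}(\rho+5))\big)$.
\end{lemma}

\begin{proof}
The first two inclusions follow from compactness. The connected set $\Psi_h(e^{-1}(U_{\E_h}))$ lies in the immediate basin $B$ of $h$. For $h=P$ we have $B\Subset U_h$, which finishes this case. So let $h\in\cH$.

We claim that the inclusion $B\subset U_h$ contracts the hyperbolic metrics by a uniform factor $\mu<1$. Give $\C^*$ the hyperbolic orbifold metric with one cone point, of order $2$, at $1$. Through each point there is a loop winding once around $0$, of length at most a constant $r_0$. Indeed, circles serve near the two cusps, and compactness does the rest. By Theorem A, the universal orbifold covering factors through $h$. So by the Schwarz lemma, these loops lift under $h$ to paths of length at most $r_0$ in $U_h$. No such lift lies in $B$, because $h(B)=B$ is a simply connected subset of $\C^*$. Thus every point of $B$ is within distance $r_0$ of $U_h\setminus B$, and the claim follows.

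Write $\E_h=H\circ\varphi^{-1}$, and let $\lambda$ be a lift of $\varphi$ under $e$, defined on the upper half-plane $\mathbb H$. Then $\kappa=\Psi_h\circ\lambda$ maps $\mathbb H$ into $B$. By compactness there is $y_*\geq1$, independent of $h$, with $\kappa(\{\im\xi\ge y_*\})\subset U_h(1)$. A point of $e^{-1}(U_{\E_h}(r))$ has the form $\lambda(\xi)$ with $\im\xi>e^{-r}/\pi$. Such a $\xi$ is within hyperbolic distance $r+\log(\pi y_*)$ of $\{\im\xi\ge y_*\}$. Hence
\[\Psi_h\big(e^{-1}(U_{\E_h}(r))\big)\subset U_h\big(1+\mu(r+\log(\pi y_*))\big).\]
Take $r=\rho+5$ with $\rho$ large.
\end{proof}

Fix such a $\rho$ and put $V_h=U_h(\rho)$. We now choose four constants, in the order $\delta,C,s_0,N$.

\medskip
\noindent\emph{Choice of $\delta$.} Consider $h\in\cH^+$ and holomorphic maps $g$ on $V_h$ with $|g-h|\le\delta$, with $g(0)$ and $g'(0)$ as in Theorem B. By Lemma \ref{L31}, Theorem B applies to $g_*=h|_{U_h(\rho-2)}$ with $Y=U_{\E_h}(\rho+4)$. We cover $\cH^+$ by finitely many of the resulting neighborhoods, and fix $R$ and $m$ for each $h$. For small $\delta$ we then have:
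\begin{itemize}
\item[(i)] The conclusions of Theorem B and Lemma \ref{L21} hold for $g$, uniformly, with $V=U_h(\rho-1)$ and $Y=U_{\E_h}(\rho+3)$.
\item[(ii)] If $\E_g$ agrees near $0$ with some $\hat h\in\cH$, then $U_{\hat h}(\rho+1)\subset U_{\E_h}(\rho+2)$.
\item[(iii)] If $h\in\cH$, then $|g/h-1|\le1/2$ on $V_h$, and $g$ has a critical point in $U_h(\rho-1)$.
\end{itemize}
For (ii), note that $\E_g$, and hence $\hat h$, is as close to $\E_h$ as we wish.

\medskip
\noindent\emph{Choice of $C$.} For $h\in\cH$, (iii) shows that $g$ lifts under $e$ to a map $G(Z)=Z+\sigma+o(1)$ on $e^{-1}(V_h)$. Let $C\ge1$ be an integer that serves in Lemma \ref{L21} and bounds $|G(Z)-Z|$. We also require it to bound the oscillation of $\frac1{2\pi}\arg z$ along the hyperbolic radii of $V_h$.

\medskip
\noindent\emph{Choice of $s_0$.} Take $0<s_0<1/(50C)$ so small that, for $|s|<s_0$, $h\in\cH^+$ and $z\in V_h$,
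\begin{equation}\label{s0}
e(s)z\in U_h(\rho+1)\quad\text{and}\quad|h(e(s)z)-h(z)|\le\delta/2.
\end{equation}
A \emph{good family} consists of $h\in\cH^+$ and maps $g_s(z)=e(s)z+O(z^2)$ that are holomorphic in $(s,z)\in\D(0,s_0)\times V_h$ and satisfy $|g_s-h|\le\delta$. By Montel's theorem, the set of good families is compact.

\medskip
\noindent\emph{Choice of $N$.} Take $N>1+1/s_0$ so large that every good family satisfies
\begin{equation}\label{N}
|\E_{g_\sigma}-\E_{g_0}|\le\delta/2\ \text{ on }U_{\E_h}(\rho+2)\qquad\text{if }|\sigma|\le\tfrac1{N-1},\ |\arg\sigma|<\tfrac\pi4.
\end{equation}
This is possible. Along a convergent sequence of good families with $\sigma\to0$, the maps $g_\sigma$ and $g_0$ have the same parabolic limit. By (i), Theorem B(1) applies to that limit.

\medskip
A \emph{tower} with digits $a_1,\dots,a_n\ge N$ is a list of good families $(h_k,g_{k,s})$, $0\le k\le n$, with the following properties. It starts with $h_0=P$ and $g_{0,s}=f_s$. For $k<n$, the map $h_{k+1}\in\cH$ agrees near $0$ with the horn map of $g_{k,0}$, and
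\begin{equation}\label{ren}
g_{k+1,s}(z)=\E_{g_{k,\sigma}}(e(s)z),\qquad\sigma=\frac1{a_{k+1}-s}.
\end{equation}
A tower is determined by its digits, and by \eqref{s0} the tower with no digits exists. We shall show that every tower can be extended. First we relate a tower to the polynomial.

Fix a tower and a real $\sigma_n\in[0,s_0)$. Put $\sigma_{k-1}=1/(a_k-\sigma_k)$, and abbreviate
\[g_k=g_{k,\sigma_k},\qquad f=f_{\sigma_0},\qquad V_k=V_{h_k},\qquad\psi_k=\psi_{g_k}\ \ (\text{if }\sigma_k>0).\]
For $k\ge1$ let $G_k$ be the lift of $g_k$. Orbits of $g_k$ are followed only while they stay in $V_k$. Define $p_k$ and $q_k$ by $(p_{-1},q_{-1})=(-1,0)$, $(p_0,q_0)=(0,1)$ and the recursion $x_k=a_kx_{k-1}-x_{k-2}$. Then $p_n$ and $q_n$ are coprime, $q_n>50Cq_{n-1}$, and
\begin{equation}\label{cf}
q_{n-1}\sigma_0-p_{n-1}=\frac1{q_n-\sigma_nq_{n-1}},\qquad q_n\sigma_0-p_n=\frac{\sigma_n}{q_n-\sigma_nq_{n-1}}.
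\end{equation}

Let $S(r)=\{|\re Z-10C|<rC\}$ and $S=S(10)$. Then $S\subset\Sigma_{\sigma_k}$ whenever $\sigma_k>0$. By Lemma \ref{L21}(1), we can choose a branch $\chi_k$ of $\frac1{2\pi i}\log\psi_k$ that maps $\Sigma_{\sigma_k}$ into $S(2)$. For $n\ge1$ put
\[\Pi_n=\psi_0\circ\chi_1\circ\cdots\circ\chi_{n-1}:S\to\D(0,14)\setminus\{0\}.\]
This map is univalent and tends to $0$ as $\im Z\to+\infty$.

\begin{lemma}\label{L32}
Let $Z\in S$.
\begin{itemize}
\item[(a)] If $Z+1\in S$, then $f^{q_{n-1}}(\Pi_n(Z))=\Pi_n(Z+1)$.
\item[(b)] If $e(Z)\in V_n$, $l\in\Z$ and $G_n(Z)+l\in S$, then $f^{q_n+lq_{n-1}}(\Pi_n(Z))=\Pi_n(G_n(Z)+l)$.
\item[(c)] If $e(Z)$ is on the $g_n$-orbit of $1$, then $\Pi_n(Z)$ is on the $f$-orbit of $1$.
\end{itemize}
\end{lemma}

In (b) we have $|l|\le21C$, so that $0<q_n+lq_{n-1}<2q_n$.

\begin{proof}
By \eqref{ren}, $G_{k+1}(Z)=E_{g_k}(Z+a_{k+1}-1/\sigma_k)$. So Theorem B(3) gives
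\begin{equation}\label{ret}
g_k^{a_{k+1}+l}(\psi_k(Z))=\psi_k(G_{k+1}(Z)+l)
\end{equation}
whenever $e(Z)\in V_{k+1}$ and both $Z$ and $G_{k+1}(Z)+l$ lie in $\Sigma_{\sigma_k}$. This and Theorem B(2) prove (a) and (b) for $n=1$. For $k\ge1$ we claim that
\begin{equation}\label{lift}
G_k(\chi_k(Z))=\chi_k(Z+1),\qquad G_k^{a_{k+1}+l}(\chi_k(Z))=\chi_k(G_{k+1}(Z)+l)+1.
\end{equation}
Both identities hold modulo $\Z$. In the first, the discrepancy is constant. It vanishes, because $G_k(Z)-Z$ and $\chi_k'$ both tend to $\sigma_k$ as $\im Z\to+\infty$. The first identity shows that the discrepancy in the second depends only on $e(Z)$. It is locally constant on the connected set $V_{k+1}\setminus\{0\}$, hence constant. Letting $\im Z\to+\infty$, we find that it vanishes too, since
\[\sigma_k(a_{k+1}+l)-\sigma_k(\sigma_{k+1}+l)=1.\]

Assume (b) at level $k$. Iterating it gives
\[f^{jq_k+lq_{k-1}}\circ\Pi_k=\Pi_k\circ(G_k^j+l)\qquad(j\ge1)\]
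wherever the right side is defined in $S$. Since $\Pi_{k+1}=\Pi_k\circ\chi_k$ and $(a_{k+1}+l)q_k-q_{k-1}=q_{k+1}+lq_k$, the identities \eqref{lift} give (a) and (b) at level $k+1$.

By (b), it suffices to prove (c) for integers $Z$. Then $\psi_{n-1}(Z)$ is on the $g_{n-1}$-orbit of $1$, and we use induction.
\end{proof}

The next lemma is the reason why errors do not accumulate.

\begin{lemma}\label{L33}
The horn map of $g_{n,0}$ agrees near $0$ with a map in $\cH$.
\end{lemma}

\begin{proof}
Take $\sigma_n=0$, so that $\sigma_0=p_n/q_n$, and put $F=f^{q_n}$. Each cycle of parabolic basins of $f$ contains a critical point, which can only be the free one. So there is a single cycle of $q_n$ immediate basins. Each of them is quadratic for $F$, with critical value on the $f$-orbit of $1$. By Theorem A their horn maps lie in $\cH$. This settles the case $n=0$.

Let $n\ge1$ and $g=g_{n,0}=z+bz^2+\cdots$. In the coordinate $w=-1/(bz)$ and for large $r$, consider the petals $\mathcal P^\pm=\{\pm\re w>r\}$, and let $\Omega$ be their union with $\{\im w>r\}$. Choose a branch of $\frac1{2\pi i}\log z$ on $\Omega$ with values in $S(2)$, and let $T$ be its composition with $\Pi_n$. Then $T$ is univalent and tends to $0$ at $0$. By Lemma \ref{L32}(b), $T\circ g=F\circ T$.

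So $T(\mathcal P^+)$ lies in one immediate basin of $F$. The function $\Phi_F\circ T$ conjugates $g$ to the unit translation on $\mathcal P^+$. It is injective, because two points with the same value have $F$-orbits that merge, whereas $T$ and $g|_{\mathcal P^+}$ are injective. By uniqueness it is an attracting Fatou coordinate for $g$. By Lemma \ref{L32}(c), it takes integer values on the orbit of $1$. The same argument, for the local inverses on $\mathcal P^-$, shows that $T$ matches repelling Fatou coordinates. The orbits that define $E_g(Z)$ for large $\im Z$ stay in $\Omega$. Hence $\E_g=\E_F$ near $0$.
\end{proof}

\begin{proposition}\label{P31}
Every tower can be extended by any digit $a_{n+1}\ge N$.
\end{proposition}

\begin{proof}
Let $h_{n+1}$ be given by Lemma \ref{L33}. By (ii), it equals $\E_{g_{n,0}}$ on $U_{h_{n+1}}(\rho+1)$. By \eqref{s0}, (i) and (ii), formula \eqref{ren} defines a holomorphic family on $V_{n+1}$. By \eqref{N} and \eqref{s0},
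\[|g_{n+1,s}(z)-h_{n+1}(z)|\le|\E_{g_{n,\sigma}}(e(s)z)-\E_{g_{n,0}}(e(s)z)|+|h_{n+1}(e(s)z)-h_{n+1}(z)|\le\delta.\qedhere\]
\end{proof}

Thus each $\alpha=\langle a_1,a_2,\dots\rangle\in\mathcal S_N$ has an infinite tower. We use it with $\sigma_n=\langle a_{n+1},a_{n+2},\dots\rangle$, so that $f=f_\alpha$.

\begin{corollary}\label{C31}
Let $\alpha\in\mathcal S_N$.
\begin{enumerate}
\item For every $n$, the $g_n$-orbit of $1$ stays in $U_{h_n}(\rho-1)$ forever.
\item There is $y_0\geq1$, independent of $\alpha$ and $n$, such that if $\sigma_n=\langle N,N,\dots\rangle$ and $\im Z>y_0$, then $e(Z)$ can be iterated forever by $g_n$.
\item Let $n\ge1$, and let $W\subset S$ be a domain on which $\im Z$ is unbounded above. If all points of $e(W)$ can be iterated forever by $g_n$, then $\Pi_n(W)\subset\Delta_\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose $g_{n+1}^j(1)$ is defined, where $j\ge0$. By \eqref{ret} and (i), the first $j+1$ points of the $g_n$-orbit of $1$ lie in $U_{h_n}(\rho-1)$. In particular $g_n^{j+1}(1)$ is defined. Use induction on $j$, for all $n$ at once.

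(2) The maps $g_n$ are uniformly bounded on a fixed disk about $0$. For such maps with a fixed Diophantine rotation number, Siegel's theorem \cite{Si} gives a linearization domain of uniform size.

(3) By Lemma \ref{L32}(b), $\Pi_n(W)\subset K_\alpha$. This set is open and connected, and it accumulates at $0$.
\end{proof}

\section{The proof of Proposition \ref{P}}\label{S4}

Write $f=f_\theta$. By Ma\~n\'e's theorem \cite{Ma}, a Cremer point lies in the $\omega$-limit set of a recurrent critical point. So the orbit of $c_\theta$ accumulates at $0$, while the other critical point is mapped to $0$.

Suppose $f^p:U\to V$ is quadratic-like with connected Julia set. The $f$-orbit of its critical point contains a critical point of $f$, so it accumulates at $0$ or lands there. As $0$ is fixed, the same holds for its $f^p$-orbit, which stays in a compact subset of $U$. Hence $0\in U$, and $f^p$ has exactly two zeros in $U$, counted with multiplicity. But $0$ is a simple zero, and every other zero of $f^p$ is multiple, since its orbit passes through the double zero of $f$. This is a contradiction.\qed

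\section{The proof of Theorem \ref{T2}}\label{S5}

Let $N$ be as in Section \ref{S3}. Write $f=f_\alpha$, $\Delta=\Delta_\alpha$, $F_n=f_{\alpha_n}$ and $\Delta_n=\Delta_{\alpha_n}$. The numbers $\alpha$ and $\alpha_n$ have the same tower up to level $n$. By \eqref{cf},
\[|\alpha_n-\alpha|\le q_n^{-2}.\]
We shall use the following form of Vitali's covering lemma.

\medskip
\noindent(V) \emph{Suppose each point of a measurable set $X$ is the center of a disk of radius at most $r$ in which $T$ has density at least $\gamma$. Then the part of $T$ within distance $r$ of $X$ has area at least $\gamma\area(X)/25$.}

\medskip
Before the proof we give two lemmas.

\begin{lemma}\label{L51}
Every neighborhood of $\overline\Delta$ contains $\overline{\Delta_n}$ for all large $n$.
\end{lemma}

\begin{proof}
Let $O\Subset O'$ be Jordan domains containing $\overline\Delta$. For the tower of $\alpha$, put
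\[X_k=\{Z\in S(1):e(Z)\in U_{h_k}(\rho-1)\},\qquad t_k=q_k+3Cq_{k-1}.\]
We claim that, for large $k$,
\begin{equation}\label{O}
f^j(\Pi_k(X_k))\subset O\qquad(0\le j\le t_k).
\end{equation}
Suppose not. Along a subsequence there are maps $\Theta_k=f^{j_k}\circ\Pi_k$ with $j_k\le t_k$, and points $Z_k\in X_k$ with $\Theta_k(Z_k)\notin O$. Let $W=S(3)\cap\{\im Z>y_0\}$. By Corollary \ref{C31}, $\Theta_k$ maps $W$ univalently into $\Delta$ for large $k$. So $\im Z_k\le y_0$, and we may assume $Z_k\to Z_*$ and $h_k\to h$.

The hyperbolic radius from $e(Z_*)$ to $0$ in $V_h$ lifts to a path in $S(3)$ from $Z_*$ into $W$. Hence there is a domain $W'\supset W\cup\{Z_*\}$ that lies in $S(3)\cap e^{-1}(V_k)$ for all large $k$. By Lemma \ref{L32}(b) with $l=3C$, the map $f^{t_k}\circ\Pi_k$ sends $W'$ into $\D(0,14)$. So does $\Theta_k$, and we may assume $\Theta_k\to\Theta$ on $W'$.

Now $f^{q_{k-1}}$ tends to the identity uniformly on $\overline\Delta$. So Lemma \ref{L32}(a) gives $\Theta(Z+1)=\Theta(Z)$ on $W$. A limit of univalent maps that is not injective is constant. Thus $\Theta$ is constant on $W'$, with value in $\overline\Delta$. This contradicts $\Theta(Z_*)\notin O$, and \eqref{O} is proved.

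Fix $k$ as in \eqref{O}. Let $\Pi_{k,n}$ be the level $k$ chart of $\alpha_n$, where $n\ge k$. With the corresponding branches of the logarithms, $\Pi_{k,n}\to\Pi_k$ uniformly on $X_k$. This follows from Theorem B(2), and near the upper end from Lemma \ref{L21}(2). So for large $n$,
\[F_n^j(\Pi_{k,n}(X_k))\subset O'\qquad(0\le j\le t_k).\]
By Corollary \ref{C31}(1), the level $k$ orbit of $1$ for $\alpha_n$ lifts to a sequence in $X_k$. By Lemma \ref{L32}(b) and (c), $\Pi_{k,n}$ sends this sequence to points of the $F_n$-orbit of $1$, with time gaps at most $t_k$. Hence a tail of that orbit lies in $O'$. Since the tail is dense in $\partial\Delta_n$, we get $\overline{\Delta_n}\subset\overline{O'}$.
\end{proof}

\begin{lemma}\label{L52}
There is $\eta>0$ such that $\liminf\limits_{n\to+\infty}\dens_U(\Delta_n)\ge\eta$ for every nonempty open set $U\subset\Delta$.
\end{lemma}

\begin{proof}
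Here $g_n$, $\sigma_n$, $\chi_n$ and $\Pi_n$ refer to $\alpha_n$. The constants $\gamma_i>0$ are independent of $n$ and of the compact sets considered.

\smallskip
\noindent\emph{Step 1. For $2q_n$ steps, $F_n$ is almost a rotation.} Let $\phi:\D\to\Delta$ linearize $f$, and put $\hat F_n=\phi^{-1}\circ F_n\circ\phi$. We claim that, uniformly on compact subsets of $\D$,
\begin{equation}\label{rot}
\hat F_n^j(x)=x\,e\big(j\alpha_n+o(1/q_n)\big)\qquad(0\le j\le2q_n).
\end{equation}
Since $f_\theta$ is holomorphic in $\theta$, we have $\hat F_n(x)=x\,e\big(\alpha_n+(\alpha_n-\alpha)u(x)+O(q_n^{-4})\big)$, with $u$ holomorphic and $u(0)=0$. Summing the errors gives first $\hat F_n^j(x)=e(j\alpha)x+O(1/q_n)$, and then
\[\hat F_n^j(x)=x\,e\Big(j\alpha_n+(\alpha_n-\alpha)\sum_{k<j}u(e(k\alpha)x)+O(q_n^{-2})\Big).\]
The sum is $o(q_n)$ by equidistribution, since $u$ has mean zero on circles. This proves \eqref{rot}.

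\smallskip
\noindent\emph{Step 2. A tube in $\Delta_n$.} Let $W=\Sigma_{\sigma_n}\cap\{\im Z>y_0\}$. As $\sigma_{n+1}=\langle N,N,\dots\rangle$, Corollary \ref{C31} and \eqref{ret} give $\Pi_n(\chi_n(W))\subset\Delta_n$. For $y\ge2y_0$ put
\[r(y)=\min(y,1/(4\sigma_n)),\qquad\Gamma(y)=\chi_n(r(y)+iy),\qquad z_n(y)=\Pi_n(\Gamma(y)).\]
The disk $\D(r(y)+iy,r(y)/2)$ lies in $W$. By Lemma \ref{L21}(3) and Koebe's theorem, $\chi_n(W)\supset\D(\Gamma(y),\gamma_1)$. Now $\Gamma(y)\in S(2)$ and $\Pi_n$ is univalent on $S$. So Koebe's theorem and Lemma \ref{L32}(a) give
\begin{equation}\label{tube}
\Delta_n\supset\D\big(z,\gamma_2|F_n^{q_{n-1}}(z)-z|\big)\qquad\text{for }z=z_n(y).
\end{equation}

\smallskip
\noindent\emph{Step 3. The tube crosses $\Delta$.} The curve $z_n(y)$ tends to $0$ as $y\to+\infty$. We claim that its endpoint $z_n(2y_0)$ leaves every compact subset of $\Delta$ as $n\to+\infty$.

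Suppose it stays in one along a subsequence. By \eqref{rot} and \eqref{cf}, $F_n^{q_{n-1}}$ moves it by $o(1)$. By (iii), $g_n$ has a critical point $e(Z_n)$ with $Z_n\in S(1)$. The points $Z_n$ are bounded, and so are the points $\Gamma(2y_0)$ by Lemma \ref{L21}. Koebe's theorem therefore gives $\Pi_n(Z_n)-z_n(2y_0)\to0$. By \eqref{rot}, the first $2q_n$ iterates of $\Pi_n(Z_n)$ stay in a compact subset of $\Delta$. For large $n$ they avoid the critical points of $F_n$. But Lemma \ref{L32}(b) with $l=0$ shows that $\Pi_n(Z_n)$ is a critical point of $F_n^{q_n}$, a contradiction.

\smallskip
\noindent\emph{Step 4. Spreading the tube.} Let $x$ range over a compact subset of $\D\setminus\{0\}$, and let $n$ be large. By Step 3, the curve $z_n$ contains a point $\phi(x')$ with $|x'|=|x|$. By \eqref{rot} and \eqref{cf}, $|\hat F_n^{q_{n-1}}(x')-x'|\ge|x|/q_n$. At scale $1/q_n$ the map $\phi$ is asymptotically affine. So \eqref{tube} gives $\phi^{-1}(\Delta_n)\supset\D(x',\gamma_3|x|/q_n)$. By invariance, \eqref{rot} and Rouch\'e's theorem,
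\[\phi^{-1}(\Delta_n)\supset\D\big(e(j\alpha_n)x',\ \gamma_3|x|/(2q_n)\big)\qquad(0\le j<q_n).\]
One of these centers is within $4\pi|x|/q_n$ of $x$, because $|\alpha_n-p_n/q_n|\le q_n^{-2}$. So $\phi(x)$ is the center of a disk of radius $O(1/q_n)$ in which $\Delta_n$ has density at least $\gamma_4$. Apply (V) to compact subsets of $U\setminus\{0\}$, and take $\eta=\gamma_4/25$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
Escape to infinity is an open condition, so $\area(K_\theta)$ is upper semicontinuous in $\theta$. By Corollary \ref{CB}, almost every point of $K_\alpha$ lies in the open set $\bigcup_kf^{-k}(\Delta)$. It therefore suffices to show that $\area(X\setminus K_{\alpha_n})\to0$ for each compact subset $X$ of this open set.

Let $O_y(r)$ be the hyperbolic disk of radius $r$ about $y$ in $\widehat\C\setminus\overline\Delta$. Let $M$, $D_y$ and $k(y)$ be given by Lemma \ref{LB}, and let $\Lambda$ be a Lipschitz constant for $f$ on $\D(0,15)$. Fix an integer $J$. We choose small numbers $d_1>\dots>d_J$ one after another. At step $j$, cover the compact shell
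\[\mathcal A_j=\{z:d_j\le\dist(z,\Delta)\le(\Lambda+1)d_j\}\]
by disks $O_y(1)$, with $y$ in a finite set $Y_j\subset\mathcal A_j$. Take a compact neighborhood $\mathcal C_j$ of $\bigcup_{y\in Y_j}f^{k(y)}(D_y)$ that is disjoint from $\overline\Delta$. The sets $f^{k(y)}(D_y)$ tend to $c_\alpha\in\partial\Delta$ as $y\to\partial\Delta$. So if each $d_j$ is small enough, we can make $\mathcal C_1,\dots,\mathcal C_J$ pairwise disjoint.

For large $n$ the following hold, for all $j\le J$ and $y\in Y_j$.
\begin{itemize}
\item[(a)] The sets $\mathcal C_j$ and $O_y(M+2)$ are disjoint from $\overline{\Delta_n}$. This is Lemma \ref{L51}.
\item[(b)] We have $F_n^{k(y)}(D_y)\subset\mathcal C_j$, and the points mapped into $\Delta_n$ by $F_n^{k(y)+1}$ have density at least $\eta/2$ in $D_y$. This follows from Lemma \ref{L52}, because $F_n^{k(y)+1}$ converges near $D_y$ to a univalent map into $\Delta$.
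\item[(c)] The $F_n$-orbit of each point of $X\setminus K_{\alpha_n}$ meets $\mathcal A_j$. Indeed, it enters $\Delta$ and later escapes, and it cannot jump over the shell since $\dist(F_n(z),\Delta)\le\Lambda\dist(z,\Delta)+d_J$.
\end{itemize}
Define
\[T_j=\{z:\ F_n^k(z)\in\mathcal C_j\text{ and }F_n^{k+1}(z)\in\Delta_n\text{ for some }k\ge0\}\subset K_{\alpha_n}.\]
By (a), $k+1$ is the first time at which the orbit enters $\Delta_n$. So $T_1,\dots,T_J$ are pairwise disjoint.

Let $z\in X\setminus K_{\alpha_n}$ and $j\le J$. By (c), $F_n^k(z)\in O_y(1)$ for some $k$ and some $y\in Y_j$. By (a), $O_y(M+2)$ avoids the postcritical set of $F_n$. So it carries a univalent inverse branch of $F_n^k$ that sends $F_n^k(z)$ to $z$. By (b), this branch maps a subset of $D_y$ of density at least $\eta/2$ into $T_j$. By Koebe's theorem, $z$ is the center of a disk in which $T_j$ has density at least $\gamma$, where $\gamma>0$ depends only on $M$ and $\eta$. Now (V) gives
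\[\area(X\setminus K_{\alpha_n})\le\frac{25}\gamma\area(T_j)\qquad(1\le j\le J).\]
Summing over $j$, we obtain for large $n$
\[\area(X\setminus K_{\alpha_n})\le\frac{25}{\gamma J}\area(\D(0,14)).\]
Since $J$ is arbitrary, the theorem follows.
\end{proof}

\section{The proof of Theorem \ref{T1}}

Each $K_\alpha$ with $\alpha\in\mathcal S_N$ contains a Siegel disk. So we can choose $a>0$ for which
\[\mathcal S=\{\alpha\in\mathcal S_N:\area(K_\alpha)>a\}\]
is nonempty. By upper semicontinuity, $\area(K_\theta)\ge a$ on the compact set $\overline{\mathcal S}$. For $k\ge1$ consider two open sets of real parameters:
\begin{itemize}
\item $\mathcal U_k$, where $f_\theta$ has a periodic point with $0<|z|<1/k$;
\item $\mathcal V_k$, where $e(k\theta)\ne1$ and all nonzero fixed points of $f_\theta^k$ are repelling.
\end{itemize}
By Corollary \ref{CB}, $\mathcal V_k\supset\mathcal S$.

We show that $\mathcal U_k\cap\mathcal S$ is dense in $\mathcal S$. Let $\alpha\in\mathcal S$. For fixed $n$, we have $\alpha_n\to p_n/q_n$ as $A_n\to+\infty$. The origin is a multiple fixed point of $f_{p_n/q_n}^{q_n}$ and a simple fixed point of $f_{\alpha_n}^{q_n}$. By Hurwitz's theorem we can choose each $A_n$ so that $\alpha_n\in\mathcal U_k$. Then $\alpha_n\to\alpha$, and $\alpha_n\in\mathcal S$ for large $n$ by Theorem \ref{T2}.

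By Baire's theorem, some $\theta\in\overline{\mathcal S}$ lies in all the sets $\mathcal U_k$ and $\mathcal V_k$. It is irrational, and nonzero periodic points of $f_\theta$ accumulate at $0$. So $0$ is a Cremer point. All other cycles are repelling. By Sullivan's theorem and the classification of periodic components, $K_\theta$ has empty interior. Hence the Julia set is $K_\theta$, and its area is at least $a$. Finally, $f_\theta$ is non-renormalizable by Proposition \ref{P}.\qed

\section{Appendix A}

\begin{proof}[Proof of Lemma \ref{L21}]
Write $g(z)=z+z(z-\zeta)u(z)$, and note that $|\zeta|\asymp\sigma$. With $z=t(w)$,
\[\tilde g(w)=w+\frac1{2\pi i\sigma}\log\Big(1-\frac{\zeta u(z)}{1+zu(z)}\Big).\]
The last term is a uniformly bounded holomorphic function of $z$ near $0$, equal to $1$ at $z=0$. Hence $\tilde g^{\pm1}(w)=w\pm1+O(|t(w)|)$. Also $|t(w)|=O(\sigma+1/\dist(w,\Z/\sigma))$.

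Let $d=\dist(w,\partial Q)$ be large. Koebe's theorem gives $L''/L'=O(1/d)$ and $L'''/L'=O(1/d^2)$ near $w$. Expanding $L(\tilde g(w))-L(\tilde g^{-1}(w))=2$ about $w$, we get
\begin{equation}\label{A1}
L'(w)=1+O(|t(w)|+d^{-2}).
\end{equation}
Since $m$ is large, $L^{-1}(1)=m+o(m)$ is far from $\partial Q$. Starting from this point, \eqref{A1} shows that $w=L^{-1}(Z)$ satisfies $|dw/dZ-1|\le1/10$ and $d\asymp|w|\asymp1+|Z|$ throughout $\Sigma_\sigma$.

Let $y=\im Z$. If $0<y\le1/\sigma$, then $|t(w)|=O(1/y)$. If $y\ge1/\sigma$, then $\im w\ge y/2$, so
\[|t(w)|=O(\sigma e^{-\pi\sigma y})=O(1/(\sigma y^2)).\]
This gives the first part of (2). By \eqref{A1} it also gives $dw/dZ=1+O(1/(\sigma y^2))$ for $y\ge1/\sigma$. Integrating, we see that $\sigma\re w$ is bounded wherever $\im w\ge0$.

For $\im w\le0$, the number $1-e(-\sigma w)$ has positive real part. For $\im w\ge0$ it equals $-e(-\sigma w)(1-e(\sigma w))$, and the last factor has positive real part. So $\arg t(w)$ has bounded oscillation, which is (1).

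Finally,
\[\chi'(Z)=\frac{\sigma}{1-e(\sigma w)}\,\frac{dw}{dZ}.\]
This tends to $\sigma$ as $y\to+\infty$. For $y\ge1$, the quantity $\sigma\im w$ is bounded below, so $|1-e(\sigma w)|=O(\min(1,\sigma|Z|))$. This gives (3). The last assertion is clear from the formula for $t$.
\end{proof}

\section{Appendix B}

Here $\alpha$ is of bounded type, $f=f_\alpha$ and $\Delta=\Delta_\alpha$. As before, $O_y(r)$ is the hyperbolic disk in $\widehat\C\setminus\overline\Delta$.

\begin{lemma}\label{LB}
There is $M>1$ such that, for each $y\notin\overline\Delta$ close to $\partial\Delta$, there are a closed hyperbolic disk $D_y\subset O_y(M)$ of radius $1/M$ and an integer $k=k(y)\ge0$ with the following properties. The map $f^{k+1}$ is univalent near $D_y$,
\[f^k(D_y)\cap\overline\Delta=\emptyset,\qquad f^{k+1}(D_y)\subset\Delta,\]
and $f^k(D_y)\to c_\alpha$ as $y\to\partial\Delta$.
\end{lemma}

\begin{proof}
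By Theorem C, the linearizing map $\D\to\Delta$ extends to a $K$-quasiconformal homeomorphism $\phi$ of $\C$, and we may assume $\phi(1)=c_\alpha$. Put $\hat f=\phi^{-1}\circ f\circ\phi$, $x=\phi^{-1}(y)$ and $t=|x|-1$. All implied constants depend only on $\alpha$.

Since $\alpha$ has bounded type, there is $k=O(1/t)$ with $|e(-k\alpha)-x|\le2t$. For the same reason, there is a fixed $\varepsilon>0$ such that $D=\D(1,\varepsilon t)$ contains none of the points $e(j\alpha)$, $1\le j\le k$. These points and $0$ are the only critical values of $\hat f^k$. So $\hat f^k$ has a $K^2$-quasiconformal inverse branch $\omega$ on $D$, equal to the rotation by $e(-k\alpha)$ on $D\cap\overline\D$. On $\D(1,\varepsilon t/2)$ the map $\omega$ is uniformly quasisymmetric, and it is an isometry on the part inside $\overline\D$. It therefore preserves distances of order $t$, up to bounded factors.

Let $\iota$ be the conformal involution near $c_\alpha$ with $f\circ\iota=f$. Since $f$ is injective on $\overline\Delta$, the map $\iota$ sends nearby points of $\Delta$ outside $\overline\Delta$. By the quasisymmetry of $\phi$, the set $\phi^{-1}(\iota(\Delta))\cap\D(1,\varepsilon t/2)$ contains a disk $D'$ of radius $\asymp t$. The map $\hat f$ is injective on $D'$ and sends it into $\D$.

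So $\omega(D')$ contains a disk of radius $\asymp t$, within distance $O(t)$ of $x$. This disk avoids $\overline\D$, because $D'$ does. In $\widehat\C\setminus\overline\D$, the concentric disk of half the radius has definite hyperbolic size and lies at bounded hyperbolic distance from $x$. The quasiconformal map $\phi$ preserves both properties, and we take $D_y$ inside the image.
\end{proof}

\begin{corollary}\label{CB}
All cycles of $f$ other than $0$ are repelling, and almost every point of $K_\alpha$ is eventually mapped into $\Delta$.
\end{corollary}

\begin{proof}
The postcritical set is $\partial\Delta\cup\{0\}$, and $f$ is conjugate to an irrational rotation on the Jordan curve $\partial\Delta$. This set contains every attracting, parabolic or Cremer cycle, and the boundary of every Siegel disk \cite{Mi}. So there is no other non-repelling cycle. By Sullivan's theorem, the interior of $K_\alpha$ is $\bigcup_kf^{-k}(\Delta)$. It remains to show that the Julia set $J(f)$ has zero area.

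The preimages of the quasicircle $\partial\Delta$ have zero area, so let $z\in J(f)$ be none of them. If the orbit of $z$ accumulates on $\partial\Delta$, consider the disks $D_y\subset O_y(M+1)$ for points $y=f^j(z)$ tending to $\partial\Delta$. Otherwise the orbit accumulates at a point of $J(f)\setminus\overline\Delta$. In that case take a fixed small disk about this point, and inside it a disk in the basin of infinity. In both cases the larger disk avoids the postcritical set, and the smaller one lies in the Fatou set.

Pull these disks back to $z$. By Koebe's theorem we get, for infinitely many $j$, radii $r_j$ such that the Fatou set has definite density in $\D(z,r_j)$. Moreover $f^j$ is uniformly bounded on $\D(z,\gamma r_j)$ for a fixed $\gamma>0$. Since $z\in\partial K_\alpha$, this forces $r_j\to0$. So $z$ is not a density point of $J(f)$, and Lebesgue's density theorem finishes the proof.
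\end{proof}

\end{document}
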